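\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\title[The Kan--Thurston theorem in HoTT]{The Kan--Thurston Theorem in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pto}{\to_*}
\newcommand{\join}{\star}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ax}[1]{\textsf{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\refl}{refl}
\DeclareMathOperator{\inl}{inl}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\glue}{glue}
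\DeclareMathOperator{\merid}{merid}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
The Kan--Thurston theorem says that every pointed connected space receives an acyclic map from the classifying space of a discrete group. We give a homotopy-invariant proof and use it to determine the status of the theorem in homotopy type theory. Dependent choice implies it for all countable cell complexes. Given dependent choice, its homological form holds for all types if and only if every loop space is covered by a set. Given the axiom of choice for sets, the full theorem is equivalent to the conjunction of Whitehead's principle and the axiom that sets cover. We exhibit $\infty$-toposes showing that neither of these two axioms can be omitted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Classifying spaces of discrete groups look like a very special class of spaces, since they have no higher homotopy groups. Homology, however, cannot tell them from arbitrary spaces. Kan and Thurston (\cite{KT}) showed that for every pointed connected space $X$ there are a group $G$ and a map
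$$BG \to X$$
which is \textit{acyclic}, meaning that its fibers have the homology of a point. Such a map induces isomorphisms on (co)homology with all local coefficients, and it presents $X$ as a plus construction of $BG$. Thus every connected homotopy type can be recovered from a group and a perfect normal subgroup.

In homotopy type theory (HoTT), a classifying space is a pointed connected 1-type. Acyclicity was studied in this setting by Buchholtz, de Jong and Rijke (\cite{BdJR}), who call a type acyclic if its suspension is contractible and prove that the maps with acyclic fibers are exactly the epimorphisms. They leave a type-theoretic Kan--Thurston theorem as a problem for future research (\cite{BdJR}, Section 8).

We solve this problem in Theorem \ref{th:main}. Dependent choice alone gives the theorem for types built from countably many cells. For arbitrary types there is a necessary condition: the set $G$ surjects onto $\Omega X$, so loop spaces must be covered by sets. This condition turns out to be sufficient in any finite range of degrees and, with dependent choice, in all degrees at once. Finally, if the axiom of choice for sets is assumed, the Kan--Thurston theorem is \textit{equivalent} to the conjunction of two familiar axioms, ``sets cover'' and Whitehead's principle.

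The classical proofs (\cite{KT}, \cite{BDH}, \cite{Mau}, \cite{Lea}) begin by triangulating $X$. They then replace each simplex by an acyclic aspherical space, compatibly with all face inclusions. A type has no triangulation, and a cell structure is not a substitute, because an attaching map need not lift to the aspherical model of the previous skeleton.

We therefore induct on the acyclicity of the map, for all types simultaneously. Suppose $Y \to X$ is acyclic through degree $k$ and has fiber $F$. Ganea's construction (\cite{Gan}) attaches a cone on $F$ to $Y$. This replaces the fiber by the join $F \join \Omega X$, which is acyclic through degree $k+1$, but the result is no longer a 1-type. The main observation is that one gains the same degree by attaching a cone on an \textit{approximation} of $F$ that is accurate only through degree $k$. The induction hypothesis, applied to $F$, provides a 1-type that is such an approximation.

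Two other ingredients keep the construction among 1-types. The first is W\"arn's theorem on pushouts of 1-types (\cite{War}), which takes the place of combinatorial group theory. The second is a supply of acyclic 1-types to serve as cones. Here we follow the classical idea of mitotic and binate groups (\cite{BDH}, \cite{Ber}). The usual proof of their acyclicity relies on the K\"unneth formula over fields, and we replace it by a direct argument.

The converse implication in Theorem \ref{th:main} has a different source. The epimorphisms out of a fixed type form a set. Hence, given choice, the Kan--Thurston theorem lets us list all connected types by the elements of a set, and choice for sets spreads to all types.

It is known that sets need not cover (\cite{nLab}). Swan showed that, under Brouwer's continuity principle in the metatheory, even a countable product of circles is not covered by a set in cubical sets (\cite{Swa}). The counterexample to the Kan--Thurston theorem that we give is a countable wedge of finite complexes, in a model which satisfies both the axiom of choice for sets and Whitehead's principle.

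Section \ref{se:prelim} fixes the axioms and collects facts about acyclic types and cell structures.

Section \ref{se:res} constructs the cones and carries out the induction.

Section \ref{se:main} proves the main theorem, and Section \ref{se:appl} applies it to cohomology and to several models.

The proofs of three auxiliary statements are postponed to Section \ref{se:app}.

\section{Preliminaries}\label{se:prelim}

Our type theory and notation are those of \cite{UF}. We write $U$ for a universe, $A \pto B$ for the type of pointed maps, and $A \join B$ for the join, that is, the pushout of $A \leftarrow A \times B \to B$. A type is \textit{inhabited} if its propositional truncation holds, and \textit{$\infty$-connected} if it is $k$-connected for all $k$. A \textit{cover} of a type is a surjection onto it from a set.

\subsection{Axioms}

No axiom beyond univalence is used unless it is named. Each of the following is understood to be asserted for all universes.
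\begin{itemize}
\item \ax{SC} (sets cover): every type merely has a cover.
\item \ax{LC} (loop spaces are covered): for every pointed $X$, the type $\Omega X$ merely has a cover.
\item \ax{WP} (Whitehead's principle): every $\infty$-connected type is contractible.
\item \ax{AC}: a product of inhabited sets, indexed by a set, is inhabited.
\item $\ax{AC}_\infty$: a product of inhabited types, indexed by a set, is inhabited.
\item \ax{DC} (dependent choice): suppose given types $W_n$ and families $R_n : W_n \to W_{n+1} \to U$ for $n:\NN$. If $W_0$ is inhabited and $\sum_{w'} R_n(w,w')$ is inhabited for all $n$ and $w : W_n$, then $\sum_{w : \prod_n W_n} \prod_n R_n(w_n, w_{n+1})$ is inhabited.
\end{itemize}
Taking $R_n$ trivial, we see that \ax{DC} implies \textit{countable choice}: an $\NN$-indexed product of inhabited types is inhabited. Recall also that \ax{AC} implies excluded middle (\cite{UF}, Theorem 10.1.14). The next lemma is standard; a proof is included in Section \ref{se:app-choice}.

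\begin{lem}\label{le:choice}
$\ax{AC}_\infty$ is equivalent to the conjunction of \ax{AC} and \ax{SC}, and it implies \ax{DC}.
\end{lem}

\subsection{Colimits}

A map of 1-types is \textit{faithful} if it is 0-truncated, or equivalently if it is injective on the loops at every point. Coequalizers and sequential colimits are regarded as pushouts of sums in the usual way. By the flattening lemma (\cite{UF}, Section 6.12), the fiber of a map out of a pushout is the pushout of the fibers of its three restrictions. We use three further results.

\begin{thm}[\cite{War}]\label{th:warn}
Let $D$ be the pushout of $B \leftarrow A \to C$.
\begin{enumerate}
\item If $A, B, C$ are 1-types and both maps are faithful, then $D$ is a 1-type, the maps $B \to D$ and $C \to D$ are faithful, and $A \to B \times_D C$ is an embedding.
\item For an arbitrary span and $b : B$, start with the span $\one \leftarrow \zero \to \zero$ lying over $B \leftarrow A \to C$ via $b$. Apply alternately the two operations that send $Q \leftarrow P \to R$ to
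$$Q \leftarrow Q \times_B A \to (Q \times_B A) \sqcup^P R \qquad\text{and to}\qquad Q \sqcup^P (R \times_C A) \leftarrow R \times_C A \to R.$$
The sequential colimits $Q_\infty \to B$ and $R_\infty \to C$ of the outer terms are the fibers of $B \to D$ and $C \to D$ over $\inl(b)$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{SvDR}]\label{th:seq}
Sequential colimits commute with identity types and fibers, and do not change when finitely many initial terms are dropped. In particular, a sequential colimit of 1-types $A_n$ is a 1-type, and $A_0 \to \colim_n A_n$ is faithful if all the transition maps are.
\end{thm}

\begin{thm}[\cite{Rij}, Sections 2--3]\label{th:join}
A pointed connected type $X$ is the sequential colimit of types $B_n$, where $B_0 \equiv \zero$ and $B_{n+1}$ is a pushout of the form $\one \leftarrow (\Omega X)^{\join n} \to B_n$. Here $(\Omega X)^{\join n}$ is the $n$-fold join.
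\end{thm}

\subsection{Acyclic types}

\begin{de}
Following \cite{BdJR}, a type $A$ is \textit{acyclic} if $\Sigma A$ is contractible, and \textit{$k$-acyclic} if $\Sigma A$ is $k$-connected. We always take $k \geq 1$. We call $A$ \textit{$\infty$-acyclic} if it is $k$-acyclic for all $k$. A map has one of these properties if all its fibers do.
\end{de}

Acyclic types are $\infty$-acyclic, and the converse holds under \ax{WP}. A map $f : A \to B$ is acyclic if and only if it is an \textit{epimorphism}, meaning that $- \circ f : (B \to Z) \to (A \to Z)$ is an embedding for every $Z$ (\cite{BdJR}, Section 2.1).

\begin{de}
A \textit{$k$-test type} is a type presented as an identity type $z =_Z z'$ of a $k$-type $Z$.
\end{de}

A $k$-test type is also a $(k+1)$-test type. A $(k+1)$-test type is a $k$-type, so its identity types are $k$-test types. The basic facts in the next lemma are in \cite{BdJR}; we prove them in the form we need.

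\begin{lem}\label{le:test}
\begin{enumerate}
\item A type $A$ is $k$-acyclic if and only if the constants map $T \to (A \to T)$ is an equivalence for every $k$-test type $T$.
\item If $g : A \to B$ is $k$-acyclic and $T$ is a family of $k$-test types over $B$, then precomposition $\prod_{b} T(b) \to \prod_{a} T(g a)$ is an equivalence.
\item An inhabited type is 1-acyclic if and only if it is connected.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The type $\Sigma A$ is $k$-connected if and only if $Z \to (\Sigma A \to Z)$ is an equivalence for every $k$-type $Z$ (\cite{UF}, Corollary 7.5.9). This map is the total map
$$\sum_{z,z'} (z = z') \to \sum_{z,z'} (A \to z = z')$$
of the constants maps, so it is an equivalence if and only if all of them are.

(2) Apply (1) to each fiber of $g$.

(3) A 1-test type is a set, so connected types are 1-acyclic by (1). Conversely, let $A$ be 1-acyclic. By Theorem \ref{th:warn}(1), $\Sigma \|A\|_0$ is a 1-type and $\merid$ embeds $\|A\|_0$ into the type of paths between its poles. By (1), the composite of this embedding with $A \to \|A\|_0$ is constant. Hence $\|A\|_0$ is a proposition.
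\end{proof}

The following two lemmas account for the gain of one degree in our induction.

\begin{lem}\label{le:spans}
Suppose given a map of spans
\[\begin{tikzcd}
B' \arrow[d] & A' \arrow[l] \arrow[r] \arrow[d] & C' \arrow[d] \\
B & A \arrow[l, "l"'] \arrow[r, "r"] & C
\end{tikzcd}\]
in which the middle vertical map is $k$-acyclic and the outer ones are $(k+1)$-acyclic. If the pushout $P$ of the lower row is $(k+1)$-acyclic, then so is the pushout $P'$ of the upper row.
\end{lem}
\begin{proof}
Let $T$ be a $(k+1)$-test type. Then
$$(P \to T) \simeq \sum_{u : B \to T}\ \sum_{v : C \to T}\ \prod_{a : A} \big(u(l a) = v(r a)\big),$$
and similarly for $P'$. By Lemma \ref{le:test}(2), restriction to the upper row is an equivalence on the components $u$ and $v$. For fixed $u$ and $v$, it acts on the last component by precomposition with $A' \to A$, followed by concatenation with the paths coming from the two squares. The types $u(la) = v(ra)$ are $k$-test types, so this is an equivalence as well. Thus $(P \to T) \to (P' \to T)$ is an equivalence. It commutes with the constants maps, and Lemma \ref{le:test}(1) finishes the proof.
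\end{proof}

\begin{lem}\label{le:join}
If $F$ is $k$-acyclic and $(E,e_0)$ is pointed, then $F \join E$ is $(k+1)$-acyclic.
\end{lem}
\begin{proof}
Let $T$ be a $(k+1)$-test type. For $v : E \to T$, set $L(v) :\equiv \sum_{t : T} \prod_{e : E} (t = v e)$. Then $\sum_v L(v) \simeq T$, and the constants map $T \to (F \join E \to T)$ is identified with
$$\sum_v L(v) \to \sum_v (F \to L(v)).$$
It is therefore enough to show that each $L(v)$ is a $k$-test type. To an element $(t,h)$ adjoin the contractible datum of a path $p : t = v e_0$ with $h(e_0) = p$, and then contract the pair $(t,p)$. This gives
$$L(v) \simeq \sum_{h : \prod_e (v e_0 = v e)} \big(h(e_0) = \refl\big).$$
The right side is the type of identifications of the constant map with $v$ in the $k$-type $E \pto (T, v e_0)$.
\end{proof}

\subsection{Cell structures}

\begin{de}
\textit{Cell structures} on types form the inductive family generated as follows. The types $\zero$ and $\one$ have one. Cell structures on the three types of a span give one on its pushout. If $I$ is a set, cell structures on all members of a family $(A_i)_{i : I}$ give one on $\sum_i A_i$.

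\textit{Countable cell structures} are defined in the same way, with $I \equiv \NN$ in the last clause. A type is \textit{countably cellular} if it merely has a countable cell structure.
\end{de}

Spheres, finite CW complexes and CW complexes with an $\NN$-indexed family of cells in each dimension are countably cellular. The next lemma is the usual obstruction-theoretic argument for Whitehead's theorem.

\begin{lem}\label{le:obstruction}
Let $A$ have a cell structure. Assume that, for each index set $I$ used in it, $I$-indexed products of pointed connected types are connected. Then $A \to X$ is $\infty$-connected for every pointed $\infty$-connected type $X$.
\end{lem}
\begin{proof}
We induct on the cell structure. The cases of $\zero$ and $\one$ are clear. Mapping into $X$ turns a pushout into a pullback, and $\infty$-connected types are closed under pullbacks because they are closed under dependent sums and identity types.

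Mapping into $X$ turns a sum into a product $\prod_{i : I} M_i$ of $\infty$-connected types, each pointed by the constant map. For every $n$, the type $\Omega^n \prod_i M_i \simeq \prod_i \Omega^n M_i$ is connected by assumption. So the product is connected with trivial homotopy groups, and all its truncations are contractible by the truncated Whitehead theorem (\cite{UF}, Section 8.8).
\end{proof}

\begin{de}
A class of types $\K : U \to \mathrm{Prop}$ is \textit{admissible} if it contains $\zero$, $\one$ and $\NN$, it is closed under dependent sums, identity types and pushouts, and for each pointed $X$ in $\K$ the type $\Omega X$ merely has a cover by a set in $\K$.
\end{de}

An admissible class is also closed under binary products, fibers and sequential colimits. The axiom \ax{LC} says that the class of all types is admissible. Our second example is proved in Section \ref{se:app-cell}.

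\begin{lem}\label{le:cell}
Assume countable choice. Then the countably cellular types form an admissible class, and every $\infty$-connected countably cellular type is contractible.
\end{lem}

\section{Resolutions}\label{se:res}

\begin{de}
Let $X$ be pointed and connected, and let $1 \leq k \leq \infty$. A \textit{$k$-resolution} of $X$ is a pointed connected 1-type $Y$ with a pointed $k$-acyclic map $Y \to X$. If the map is acyclic, we speak of an \textit{acyclic resolution}.
\end{de}

Recall that a pointed connected 1-type $Y$ is the classifying type $BG$ of the group $G :\equiv \Omega Y$ (\cite{LF}).

\subsection{Acyclic cones}

\begin{de}
For a pointed connected 1-type $(A,a)$, let $H(A)$ be the coequalizer of the two maps $A \to A \times A$ given by $y \mapsto (y,y)$ and $y \mapsto (a,y)$. Write $[x,y]$ for the image of $(x,y)$, so that
\begin{equation}\label{eq:handle}
[y,y] = [a,y] \quad \text{for all } y : A.
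\end{equation}
Point $H(A)$ by $[a,a]$, and define $j : A \pto H(A)$ by $j(x) :\equiv [x,a]$.
\end{de}

On fundamental groups, this is the HNN extension used to build binate groups (\cite{Ber}). The type $H(A)$ is the pushout of $A \leftarrow A + A \to A \times A$, and both of these maps are faithful. By Theorem \ref{th:warn}(1), $H(A)$ is a 1-type and $j$ is faithful. It is connected because $A \times A$ surjects onto it. Hence the construction can be iterated.

\begin{de}
A pointed map $\varphi : (A,a) \pto A'$ is \textit{$k$-trivial} if it is equipped with a function assigning, to each $k$-test type $T$ and each $u : A' \to T$, an element of $\prod_{x : A} u(\varphi x) = u(\varphi a)$.
\end{de}

\begin{lem}\label{le:trivial}
Let $\varphi : (A,a) \pto (A',a')$ be a $k$-trivial map of pointed connected 1-types. Then $j \circ \varphi : A \pto H(A')$ is $(k+1)$-trivial.
\end{lem}
\begin{proof}
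We may take $a' \equiv \varphi a$. Let $Z$ be a $(k+1)$-type, let $u : H(A') \to (z =_Z z')$, and write $v(x,y) :\equiv u[x,y]$. Since $A$ is connected, $A \pto (Z,z)$ is a $k$-type (\cite{UF}, Lemma 8.6.1). Its loop space at the constant map is
$$T :\equiv \big(A \pto \Omega(Z,z)\big),$$
which is therefore a $k$-test type. Define $\theta : A' \to T$ by
$$\theta(x)(y) :\equiv v(x, \varphi y) \cdot v(x, a')^{-1},$$
where $\theta(x)$ is pointed by cancelling a path with its inverse. As $\varphi$ is $k$-trivial, we have $\theta(\varphi x) = \theta(a')$ for every $x : A$. Evaluating both sides at $x$ gives
$$v(\varphi x, \varphi x) \cdot v(\varphi x, a')^{-1} = v(a', \varphi x) \cdot v(a', a')^{-1}.$$
The first factors on the two sides are equal by \eqref{eq:handle}. Cancelling them, we get $v(\varphi x, a') = v(a', a')$, that is, $u(j \varphi x) = u(j \varphi a)$.
\end{proof}

\begin{prp}\label{pr:cone}
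For every pointed connected 1-type $A$ one can construct a pointed connected $\infty$-acyclic 1-type $C(A)$ and a faithful map $c : A \to C(A)$. If $A$ lies in an admissible class, then so does $C(A)$.
\end{prp}
\begin{proof}
Set $A_0 :\equiv A$ and $A_{m+1} :\equiv H^m(A_m)$, and let $\varphi_m : A_m \pto A_{m+1}$ be the composite of $m$ maps $j$. Define $C(A) :\equiv \colim_m A_m$. It is pointed and connected, and it lies in any admissible class containing $A$. By Theorem \ref{th:seq}, it is a 1-type and the canonical map $c : A \to C(A)$ is faithful.

The identity of a pointed connected type is 1-trivial, since 1-test types are sets. By Lemma \ref{le:trivial}, $\varphi_m$ is $(m+1)$-trivial.

Now let $T$ be a $k$-test type. Evaluation at the basepoint is a retraction of the constants map $T \to (C(A) \to T)$, so it suffices to show that its fibers are contractible. The fiber over $t$ is the limit of the tower of types
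$$M_m :\equiv \big(A_m \pto (T,t)\big), \qquad m \geq k.$$
For $m \geq k$, the map $\varphi_m$ is $k$-trivial. Given $u : M_{m+1}$, let $h : \prod_x u(\varphi_m x) = u(\varphi_m a)$ be the resulting homotopy, where $a$ is the basepoint, and let $p : u(\varphi_m a) = t$ be the pointing. Then $x \mapsto h(x) \cdot h(a)^{-1} \cdot p$ is a pointed homotopy from $u \circ \varphi_m$ to the constant map $0_m$. Thus each transition map of the tower is homotopic to a constant function. The limit is then equivalent to $\prod_{m \geq k} \sum_{u : M_m} (0_m = u)$, which is contractible.
\end{proof}

\subsection{The induction}

\begin{lem}\label{le:base}
A pointed connected type $(X,x_0)$ has a 1-resolution if and only if $\Omega X$ has a cover. If the covering set lies in an admissible class, then the resolution can be taken in that class.
\end{lem}
\begin{proof}
By Lemma \ref{le:test}(3), a pointed map $f : Y \pto X$ of connected types is 1-acyclic if and only if its fiber is connected. By the long exact sequence of homotopy groups, this holds if and only if $\Omega f$ is surjective. So a 1-resolution gives the cover $\Omega Y \to \Omega X$.

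Conversely, let $q : S \to \Omega X$ be a cover. The connected type $Y :\equiv \Sigma(S + \one)$ is a 1-type by Theorem \ref{th:warn}(1). Map it to $X$ by sending both poles to $x_0$, the meridian of $s : S$ to $q(s)$, and the remaining meridian to $\refl$. This map is surjective on loops.
\end{proof}

\begin{prp}\label{pr:step}
Let $k$ be finite, let $f : Y \pto X$ be a $k$-resolution, and let $F$ be its fiber over the basepoint $x_0$. Then $F$ is pointed and connected. From a $k$-resolution $g : A \pto F$ one can construct a $(k+1)$-resolution $f' : Y' \pto X$ and a map $i : Y \to Y'$ with $f' \circ i = f$. If $Y$ and $A$ lie in an admissible class, then so does $Y'$.
\end{prp}
\begin{proof}
The type $F \equiv \sum_{y : Y} (f y = x_0)$ is pointed because $f$ is, and it is connected by Lemma \ref{le:test}(3). Write $g(a) = (r(a), p(a))$, where $r : A \to Y$ and $p(a) : f(r a) = x_0$. Let $c : A \to D$ be the cone of Proposition \ref{pr:cone}, with basepoint $d_0$, and define $Y'$ as the pushout
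\[\begin{tikzcd}
A \arrow[r, "c"] \arrow[d, "{(r,c)}"'] & D \arrow[d, "\inr"] \\
Y \times D \arrow[r, "\inl"'] & Y'.
\end{tikzcd}\]
Since $c$ is faithful, so is $(r,c)$. Hence $Y'$ is a 1-type by Theorem \ref{th:warn}(1). It is connected, being a pushout of connected types, and it lies in any admissible class containing $Y$ and $A$.

Define $f'$ by $\inl(y,d) \mapsto f(y)$, $\inr(d) \mapsto x_0$ and $\glue(a) \mapsto p(a)$. Set $i(y) :\equiv \inl(y,d_0)$. Then $f' \circ i = f$, and we use this to point $Y'$ and $f'$.

As $X$ is connected, it remains to show that the fiber $F'$ of $f'$ over $x_0$ is $(k+1)$-acyclic. For $\omega : \Omega X$, write $g(a) \cdot \omega :\equiv (r(a), p(a) \cdot \omega)$. By flattening, $F'$ is the pushout of the upper row of
\[\begin{tikzcd}[column sep=large]
F \times D \arrow[d] & A \times \Omega X \arrow[l, "\lambda"'] \arrow[r, "c \times \id"] \arrow[d, "\gamma"] & D \times \Omega X \arrow[d] \\
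F & F \times \Omega X \arrow[l] \arrow[r] & \Omega X.
\end{tikzcd}\]
Here
$$\lambda(a,\omega) :\equiv (g(a) \cdot \omega,\ c(a)), \qquad \gamma(a,\omega) :\equiv (g(a) \cdot \omega,\ \omega),$$
and the unlabelled maps are projections. Both squares commute by reflexivity.

The outer vertical maps have fiber $D$, so they are $(k+1)$-acyclic. Concatenation with $\omega$ is a self-equivalence of $F$, so every fiber of $\gamma$ is equivalent to a fiber of $g$. Thus $\gamma$ is $k$-acyclic. The pushout of the lower row is $F \join \Omega X$, which is $(k+1)$-acyclic by Lemma \ref{le:join}. By Lemma \ref{le:spans}, so is $F'$.
\end{proof}

\begin{re}
The map $r$ need not be faithful. The only purpose of the factor $D$ in $Y \times D$ is to repair this, a device familiar from the classical proofs (compare \cite{Mau}).
\end{re}

\begin{thm}\label{th:res}
Let $\K$ be an admissible class and let $X$ be a pointed connected type in $\K$. Then for every finite $k$, the type $X$ merely has a $k$-resolution in $\K$. Assuming \ax{DC}, it merely has an $\infty$-resolution in $\K$.
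\end{thm}
\begin{proof}
We prove the first claim by induction on $k$, for all $X$ at once. The case $k = 1$ is Lemma \ref{le:base}. For the inductive step, take a $k$-resolution of $X$ in $\K$. Its fiber is pointed, connected and in $\K$, so it also merely has a $k$-resolution in $\K$, and Proposition \ref{pr:step} applies.

This argument shows more: every $k$-resolution of $X$ in $\K$ merely maps, over $X$, to a $(k+1)$-resolution in $\K$. Apply \ax{DC} with $W_n$ the type of $(n+1)$-resolutions in $\K$ and $R_n$ the type of maps over $X$. We merely obtain a sequence $Y_1 \to Y_2 \to \cdots$ over $X$ in which $Y_n$ is an $n$-resolution.

The colimit $Y$ is connected, lies in $\K$, and is a 1-type by Theorem \ref{th:seq}. It inherits a basepoint and a pointed map to $X$. The fiber of this map over $x$ is $\colim_n F_n$, where $F_n$ is the fiber of $Y_n$ over $x$. For a $k$-test type $T$, the constants maps give equivalences
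$$T \simeq \lim_{n \geq k} T \simeq \lim_{n \geq k} (F_n \to T) \simeq \big(\colim_n F_n \to T\big).$$
Hence the fiber is $k$-acyclic for every $k$.
\end{proof}

\section{The Kan--Thurston theorem}\label{se:main}

Without Whitehead's principle, the classical statement has two readings.
\begin{itemize}
\item \ax{KT}: every pointed connected type merely has an acyclic resolution.
\item \ax{hKT} (the homological form): every pointed connected type merely has an $\infty$-resolution.
\end{itemize}

To find their strength, we first show that covers of loop spaces let us choose paths between different points. For a connected type $Z$, let $M(Z)$ be the total space of the family over $S^1$ with fiber $Z \times Z$ whose monodromy swaps the two factors. It is connected. For $x, y : Z$, write $M(Z,x,y)$ for this type pointed at $(\mathrm{base}, (x,y))$.

\begin{lem}\label{le:paths}
Assume \ax{AC}. Let $I$ be a set, and for each $i : I$ let $Z_i$ be a connected type with points $x_i, y_i$. Let $X$ be the wedge $\bigvee_{i : I} M(Z_i,x_i,y_i)$. If $\Omega X$ merely has a cover, then $\prod_i (x_i = y_i)$ is inhabited.
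\end{lem}
\begin{proof}
Write $M_i :\equiv M(Z_i,x_i,y_i)$. A loop of $M_i$ lying over the generator of $\Omega S^1$ amounts to a path $(y_i,x_i) = (x_i,y_i)$. Such loops merely exist, and each of them yields a path $x_i = y_i$.

By excluded middle, $I$ has decidable equality, so collapsing the other summands defines pointed retractions $X \pto M_i$. A cover $S \to \Omega X$ therefore gives a family of surjections $q_i : S \to \Omega M_i$. For each $i$, the elements $s : S$ such that $q_i(s)$ lies over the generator form an inhabited set. Apply \ax{AC} to these sets.
\end{proof}

\begin{cor}\label{co:paths}
Assume \ax{AC} and \ax{LC}. Then a set-indexed product of inhabited identity types is inhabited. In particular, a set-indexed product of pointed connected types is connected.
\end{cor}
\begin{proof}
Given inhabited types $x_i =_{Z_i} y_i$, replace $Z_i$ by the component of $x_i$ and use Lemma \ref{le:paths}. The second claim follows by function extensionality.
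\end{proof}

We can now state the main result.

\begin{thm}\label{th:main}
\begin{enumerate}
\item Assume \ax{DC}. Then every pointed connected countably cellular type merely has an acyclic resolution by a countably cellular 1-type.
\item \ax{LC} holds if and only if every pointed connected type merely has a $k$-resolution for each finite $k$.
\item Assume \ax{DC}. Then \ax{hKT} is equivalent to \ax{LC}. In particular, \ax{DC}, \ax{SC} and \ax{WP} together imply \ax{KT}.
\item Assume \ax{AC}. Then \ax{KT} is equivalent to the conjunction of \ax{SC} and \ax{WP}.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma \ref{le:cell} and Theorem \ref{th:res}, there merely is a countably cellular $\infty$-resolution. For each of its fibers $F$, the type $\Sigma F$ is countably cellular and $\infty$-connected. It is contractible by Lemma \ref{le:cell}.

(2), (3) Under \ax{LC}, Theorem \ref{th:res} applies to the class of all types. Conversely, any $k$-resolution or $\infty$-resolution is a 1-resolution. Lemma \ref{le:base}, applied to the component of the basepoint of an arbitrary pointed type, then gives \ax{LC}. Finally, \ax{SC} implies \ax{LC}, and \ax{WP} turns \ax{hKT} into \ax{KT}.

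(4) If \ax{SC} and \ax{WP} hold, then so does \ax{DC} by Lemma \ref{le:choice}, and \ax{KT} follows from (3).

Conversely, assume \ax{KT}. By (2) we have \ax{LC}, so Corollary \ref{co:paths} is available.

We first prove \ax{WP}. Let $X$ be $\infty$-connected. Since contractibility is a proposition, we may take a point $x_0 : X$ and an acyclic resolution $f : Y \pto X$. Let $G$ be the set $\Omega Y$. If $J$ has a cell structure, then so does $G \join J$, because $G$ and $G \times J$ are sums indexed by $G$. Hence all the joins $G^{\join n}$ have cell structures, and by Theorem \ref{th:join} so does $Y$. By Corollary \ref{co:paths} and Lemma \ref{le:obstruction}, the type $Y \to X$ is connected. So $\id_X \circ f$ merely equals $(\lambda x. x_0) \circ f$. As $f$ is an epimorphism, $\id_X$ merely equals $\lambda x. x_0$, and $X$ is contractible.

It remains to prove \ax{SC}, for which we prove $\ax{AC}_\infty$. Let $\mathcal{G}$ be the type of ordinals equipped with a group structure on the underlying set. Ordinals form a set, and under \ax{AC} every set merely underlies an ordinal (\cite{UF}, Sections 10.3--10.4). So $\mathcal{G}$ is a set, and every group is merely isomorphic to a member of it. Define
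$$\mathcal{Q} :\equiv \sum_{G : \mathcal{G}}\ \sum_{X : U}\ \sum_{f : BG \to X} (f \text{ is an epimorphism}).$$
For fixed $G$, an identification of $(X,f)$ with $(X',f')$ is an equivalence $e : X \simeq X'$ together with a path $e \circ f = f'$. These form a subtype of a fiber of the embedding $- \circ f$, hence a proposition. Therefore $\mathcal{Q}$ is a set in the next universe. For $q : \mathcal{Q}$, the corresponding type $X_q$ has a specified point, the image of the basepoint of $BG$. By \ax{KT}, every connected type in $U$ is merely equal to some $X_q$.

Now let $(A_i)_{i : I}$ be a family of inhabited types in $U$ indexed by a set. Applying \ax{AC} to the sets $\|A_i\|_0$, we may replace each $A_i$ by one of its components. Then the sets $\sum_{q : \mathcal{Q}} \|X_q = A_i\|$ are inhabited, and \ax{AC} gives a family $(q_i)$ such that each identity type $X_{q_i} =_U A_i$ is inhabited. By Corollary \ref{co:paths}, the product $\prod_i (X_{q_i} = A_i)$ is inhabited. Transporting the points of the types $X_{q_i}$, we conclude that $\prod_i A_i$ is inhabited.
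\end{proof}

\section{Applications}\label{se:appl}

We first recover the statement about cohomology, and then examine the hypotheses of Theorem \ref{th:main} in three models. We use the interpretation of HoTT in Grothendieck $\infty$-toposes (\cite{Shu}), in a classical metatheory with enough inaccessible cardinals.

\begin{itemize}
\item \textit{Cohomology of groups.}

Let $f : BG \to X$ be an $\infty$-resolution and let $M$ be a family of abelian groups over $X$. The Eilenberg--Mac Lane type $K(M_x,n) \simeq \Omega K(M_x,n+1)$ is an $(n+1)$-test type. By Lemma \ref{le:test}(2), the map
$$f^* : H^n(X; M) \equiv \Big\| \prod_{x : X} K(M_x,n) \Big\|_0 \to H^n(BG; M \circ f)$$
is an isomorphism for all $n$. Thus, under \ax{DC}, every connected countably cellular type merely has the cohomology of a group, with all local coefficients. Under \ax{DC} and \ax{LC}, the same is true of every connected type.

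\item \textit{Choice and Whitehead's principle do not suffice.}

Lemma \ref{le:model} provides an $\infty$-topos which satisfies \ax{AC} and \ax{WP}, together with a sequence $\sigma : \NN \to S^2$ in it for which $\prod_i (\mathrm{base} = \sigma_i)$ is not inhabited. Consider
$$X :\equiv \bigvee_{i : \NN} M(S^2, \mathrm{base}, \sigma_i).$$
The type $M(S^2)$ is a coequalizer of two self-maps of $S^2 \times S^2$, so it is built from $\zero$ and $\one$ by finitely many pushouts. Hence $X$ is pointed, connected and countably cellular. By Lemmas \ref{le:paths} and \ref{le:base}, it does not even have a 1-resolution.

Consequently \ax{hKT} is not provable from \ax{AC} and \ax{WP}, and \ax{DC} cannot be dropped from Theorem \ref{th:main}(1). Since \ax{KT} holds in spaces, both \ax{KT} and \ax{hKT} are independent of HoTT with these two axioms.

\item \textit{The two forms differ.}

Consider the $\infty$-topos of parametrized spectra (see \cite{Hoy}). An object is a space $B$ with a family of spectra over it, and the truncations of the object are those of $B$. So a map is surjective if and only if it is surjective on bases, and the 0-truncated objects are the ordinary sets.

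Each point of $B$ gives a global point of the object, by the zero section. Hence every object is covered by copies of the terminal object, and it suffices to check $\ax{AC}_\infty$ in the empty context. There it holds, because every inhabited object has a global point. On the other hand, a nonzero spectrum over a point is $\infty$-connected and not contractible. By Lemma \ref{le:choice} and Theorem \ref{th:main}(3),(4), this model satisfies \ax{AC}, \ax{SC} and \ax{hKT}, but not \ax{KT}.

\item \textit{Without choice, \ax{KT} does not imply \ax{WP}.}

We claim that \ax{KT} holds in the $\infty$-topos of sheaves on any topological space. Every context is covered by open subsets, so it is enough to resolve a pointed connected sheaf $X$ on an open subset.

Represent $X$ by a presheaf of pointed Kan complexes and pass to the component of the basepoint over each open set. The resulting presheaf still sheafifies to $X$. The construction of \cite{KT} is natural, so it gives a map to this presheaf from a presheaf of connected 1-types, acyclic over each open set. Acyclic maps of spaces are epimorphisms (\cite{Rap}), and being an epimorphism is a statement about a pushout square. Sheafification preserves pushouts, 1-types and connectedness, which proves the claim.

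Sheaves on the Hilbert cube do not satisfy \ax{WP} (\cite{HTT}, Counterexample 6.5.4.8). So \ax{AC} cannot be dropped from Theorem \ref{th:main}(4).
\end{itemize}

\subsection{Future work}

We have not decided whether \ax{DC} can be removed from Theorem \ref{th:main}(3), or from Theorem \ref{th:main}(1) when $X$ is a finite complex. In the latter case, one would also like the resolution to be finite, as it can be classically (\cite{BDH}, \cite{Mau}). We also do not know whether \ax{LC} is strictly weaker than \ax{SC}.

\section{Appendix: technicalities}\label{se:app}

\subsection{Choice principles}\label{se:app-choice}

\begin{proof}[Proof of Lemma \ref{le:choice}]
Assume \ax{AC} and \ax{SC}, and let $(A_i)_{i : I}$ be inhabited types indexed by a set. Take a cover $S \to \sum_i A_i$. The fibers of the composite $S \to I$ are inhabited sets, so it merely has a section, and this gives an element of $\prod_i A_i$. Conversely, $\ax{AC}_\infty$ implies \ax{AC}. It also merely gives a section of $A \to \|A\|_0$ for any $A$, and such a section is a cover.

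For \ax{DC}, take a cover of $\sum_n W_n$ and split it into covers $q : S_n \to W_n$. For each $n$ and $s : S_n$, the type $\sum_{s' : S_{n+1}} R_n(qs, qs')$ is inhabited. By $\ax{AC}_\infty$, we may choose elements of all these types at once. Starting from an element of $S_0$, we obtain the required sequence by recursion.
\end{proof}

\subsection{Countably cellular types}\label{se:app-cell}

\begin{proof}[Proof of Lemma \ref{le:cell}]
In this proof, ``cellular'' means countably cellular. The class contains $\zero$, $\one$ and $\NN$ and is closed under pushouts. By countable choice, it is closed under $\NN$-indexed sums, and hence under sequential colimits.

\textit{Dependent sums.} We show, by induction on a cell structure of $A$, that $\sum_{a : A} P(a)$ is cellular for every family $P$ of cellular types. The cases of $\zero$ and $\one$ are clear. The case of a pushout is the flattening lemma, and the case of a sum is associativity of dependent sums.

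\textit{Identity types.} We induct on the cell structure again. The cases of $\zero$ and $\one$ are clear. An identity type of $\sum_{n : \NN} A_n$ is either empty or an identity type of some $A_n$.

Let $D$ be the pushout of a span $B \leftarrow A \to C$ of cellular types, where the identity types of $B$ and $C$ are cellular. Being cellular is a proposition, so we need only consider identity types between points coming from $B$ or $C$. By symmetry, let one endpoint be $\inl(b)$. For cellular $Q \to B$, the pullback $Q \times_B A$ is an iterated dependent sum of identity types of $B$, so it is cellular. The same holds for pullbacks over $C$. Hence all the types in Theorem \ref{th:warn}(2) are cellular, including $Q_\infty$ and $R_\infty$. The types $\inl(b') = \inl(b)$ and $\inr(c) = \inl(b)$ are the fibers of $Q_\infty \to B$ and $R_\infty \to C$. These are again dependent sums of identity types of $B$ or $C$ over a cellular type.

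\textit{Covers.} Every cellular type merely has a cover by a cellular set, by one more induction. The types $\zero$ and $\one$ cover themselves. A pushout is covered by the sum of covers of the two outer types. A countable sum is covered by the sum of covers of its members, chosen by countable choice. Since loop spaces of cellular types are cellular, the class is admissible.

Finally, countable choice implies that countable products of pointed connected types are connected. If $X$ is cellular and $\infty$-connected, we may take a point of $X$, and then $X \to X$ is connected by Lemma \ref{le:obstruction}. So the identity is merely constant and $X$ is contractible.
\end{proof}

\subsection{A model}

This subsection takes place in the metatheory, and $\mathcal{S}$ denotes the $\infty$-category of spaces.

\begin{lem}\label{le:model}
There are an $\infty$-topos satisfying \ax{AC} and \ax{WP} and a map $\sigma : \NN \to S^2$ in it such that $\prod_i (\mathrm{base} = \sigma_i)$ is not inhabited.
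\end{lem}
\begin{proof}
Let $B_k = (S^2)^k$ for $k \geq 0$, and write $p_{l,k} : B_l \to B_k$ for the projection to the first $k$ coordinates. Let $\E$ be the limit of the tower of $\infty$-toposes $\mathcal{S}_{/B_k}$, with projections $\pi_k$. By \cite{HTT}, Theorem 6.3.3.1, an object $A$ of $\E$ is a sequence of spaces $A_k = \pi_{k*}A$ over $B_k$, with equivalences $A_k \simeq (p_{k+1,k})_* A_{k+1}$. We record three properties of $\E$.

(a) Let $V_j$ be the image under $\pi_j^*$ of the basepoint $* \to B_j$. The space of maps $V_j \to A$ is the fiber of $A_j$ over the basepoint. Since each $B_j$ is connected, the objects $V_j$ jointly detect equivalences. Applying this to the union of the images of all maps $V_j \to A$, we see that every object $A$ admits an effective epimorphism from a coproduct of objects $V_j$.

(b) Slices are stable under pullback of $\infty$-toposes (\cite{HTT}, Remark 6.3.5.8). So $\E_{/V_j}$ is the limit, over $k \geq j$, of the slices of $\mathcal{S}$ over the fibers of $p_{k,j}$. These fibers are the spaces $B_{k-j}$. Hence $\E_{/V_j} \simeq \E$, by an equivalence which shifts the coordinates by $j$.

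(c) An object $A$ is 0-truncated if and only if each $A_k$ is a covering space of $B_k$. The spaces $B_k$ are simply connected and the fibers of the projections are connected. So the 0-truncated objects of $\E$ form the ordinary category of sets. By (b), the same holds in each $\E_{/V_j}$.

Our model is the hypercompletion $L : \E \to \E^\wedge$ (\cite{HTT}, Section 6.5.2), which satisfies \ax{WP}. Its slice over $LV_j$ is the hypercompletion of $\E_{/V_j}$, and hypercompletion does not change the truncated objects. Thus (a), (b) and (c) hold in $\E^\wedge$ with the objects $LV_j$.

By (a), it suffices to check \ax{AC} in the contexts $LV_j$. There, by (c), every surjection of 0-truncated objects has a section. So \ax{AC} holds.

The last coordinate of $B_{i+1}$ defines a global point $\sigma_i$ of the constant object $S^2$. As $\NN$ is a coproduct of terminal objects, these points assemble into $\sigma : \NN \to S^2$. Suppose that $\prod_i (\mathrm{base} = \sigma_i)$ is inhabited. By (a), it receives a map from some $LV_j$, so $\sigma_j$ becomes equal to the basepoint over $LV_j$. By (b), $\sigma_0$ then equals the basepoint in $\E^\wedge$. Let $h : S^3 \to S^2 = B_1$ be the Hopf fibration. It follows that $\sigma_0$ lifts along $h$, so $L\pi_1^* h$ has a global point. Since $\pi_1^* h$ is 1-truncated, it has a global point already in $\E$.

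To refute this, let $h_l = p_{l,1}^* h$ for $l \geq 1$, and set
$$A_k = \colim_{l \geq \max(k,1)} (p_{l,k})_* h_l,$$
with transition maps given by the units of the adjunctions. The fiber $S^2$ of $p_{k+1,k}$ is a finite complex, so $(p_{k+1,k})_*$ commutes with sequential colimits. Hence the $A_k$ form an object $A$ of $\E$. The canonical map $h \to A_1$ is adjoint to a map $\pi_1^* h \to A$, so $A$ has a global point. But the space of global points of $A$ is $A_0$, the colimit of the spaces of sections of $h_l$ over $B_l$. All these spaces are empty, because $p_{l,1}$ has a section and $h$ has none. This is a contradiction.
\end{proof}

\end{document}
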